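\documentclass[aps,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{Quantum discord in spin-cluster materials with arbitrary local spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum discord of any two sites of an unfrustrated Heisenberg cluster is
found exactly, for arbitrary local spins and at all temperatures.
The optimization runs over all generalized measurements, and we prove that it is
solved by the measurement of spin coherent states.
For coupled sites at nonzero temperature, every projective measurement is
strictly worse as soon as the measured spin exceeds 1/2.
The discord of every ferro- or antiferromagnetic dimer thereby becomes a known
function of the spin-spin correlator, and can be obtained from neutron,
calorimetric or magnetometric data.
We also prove that the discord is bounded below by the squared correlator, up to
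an explicit factor, in any isotropic cluster, frustrated or not.
Without frustration it obeys an upper bound of the same order.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The mutual information $I$ of two quantum systems usually exceeds the
information $C$ that can be gained about one of them by measuring the other
\cite{HV01,OZ02}.
The difference, $Q=I-C$, is the {\em discord}.
It involves an optimization over measurements, which is in general
computationally hard \cite{Huang14}.

Starting from Luo's two-qubit solution \cite{Luo08}, Yurischev \cite{Yur11}
expressed the discord of a spin-1/2 Heisenberg dimer through its spin
correlator, energy, specific heat and susceptibility.
Larger spin-1/2 systems have been treated in the same spirit
\cite{PB11,KS13}, and discord is now one of the quantum correlations extracted
from neutron data \cite{Liu14,LSDT24}.

Most magnetic ions, however, carry a higher spin.
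For dimers of such ions the susceptibility provides an entanglement witness
\cite{SP09}, but much less is known about the discord.
\c{C}akmak and Gedik \cite{CG13} found it for isotropic states of a spin $j$ and
a spin 1/2 when the spin 1/2 is measured, so that all measurement axes are
equivalent.
The Werner and pseudopure states are solved in any dimension \cite{Chit12}, but
thermal states of higher spins do not in general belong to these families.
For spin 1, the stationary projective measurements have been studied in
Ref.~\cite{RMC12}, and Heisenberg chains have been handled by numerical search
\cite{Malv16}.

The optimization is a problem of minimal output entropy for a quantum channel.
This connection was used to settle the discord of a large family of Gaussian
states \cite{Pir14}.
For rotationally covariant channels the minimum is known in low dimensions
(spin-1/2 input, or spin 1 to spin 1) \cite{Chang21}.
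Lieb and Solovej \cite{LS14,LS16} proved that coherent states attain it for the
cloning and the measure-and-prepare channels, which in our setting correspond to
dimers at $T=0$.
Covariance alone does not make coherent states optimal \cite{ARS24}, and
majorization by coherent states can be lost when channels are mixed
\cite{Reu26}.

In this paper we show that unfrustrated exchange produces only those mixtures
for which the Lieb--Solovej majorization survives.
This gives the pair discord exactly for all spins, temperatures and cluster
sizes.
To our knowledge, no such formula was available even for the thermal dimer of
general spins.
By an independent argument we bound the discord from below in terms of the
ordinary correlator, with frustration allowed.

Section~\ref{sec:Corr} introduces the model, states and proves the formulas for
the correlations, and specializes them to dimers.
Section~\ref{sec:Exp} connects the discord with scattering, thermal and magnetic
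data.
A summary is given in Sec.~\ref{sec:Concl}.

\section{Correlations in Heisenberg clusters}
\label{sec:Corr}

\subsection{Model and formulas for the discord}

Consider finitely many spins $s_i\ge1/2$ with the Hamiltonian
\begin{equation}
   \label{eq:H}
   {\cal H}=-2\sum_{i<j}J_{ij}\,\vec S_i\cdot\vec S_j .
\end{equation}
We write $n_i=2s_i$, $d_i=2s_i+1$ and $\kappa_i=s_i(s_i+1)$.
The cluster is called {\em unfrustrated\/} if there are signs $\epsilon_i=\pm1$
such that
\begin{equation}
   \label{eq:unfr}
   \epsilon_i\epsilon_jJ_{ij}\ge0\qquad\mbox{for all } i<j .
\end{equation}
This covers all dimers, ferromagnets, bipartite antiferro- and ferrimagnets, and
open chains and stars with couplings of any signs.

Let $\rho$ be the density matrix of two sites $a$ and $b$ in the Gibbs state of
(\ref{eq:H}).
It is isotropic, that is, invariant under simultaneous rotations of both spins.
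Hence
\begin{equation}
   \label{eq:rho}
   \rho=\sum_{L=|s_a-s_b|}^{s_a+s_b}\frac{w_L}{2L+1}\,P_L ,
\end{equation}
where $P_L$ projects onto total spin $L$ of the pair and $w_L$ is the population
of that multiplet.
Both one-site states are maximally mixed.
With $S(\rho)=-\Tr\rho\log_2\rho$, the total and classical correlations are
\begin{equation}
   \label{eq:IC}
   I=\log_2(d_ad_b)-S(\rho),\qquad
   C=\log_2d_a-\min\sum_x\mu_xS(\sigma_x) .
\end{equation}
The minimum is over all generalized measurements (POVMs) on site $b$
\cite{HV01}.
Here $\mu_x$ is the probability of outcome $x$, and $\sigma_x$ is the resulting
state of site $a$.

Our main result is that {\em for any two sites of an unfrustrated cluster, at
any temperature,}
\begin{equation}
   \label{eq:Q}
   Q=\log_2d_b+\sum_Lw_L\log_2\frac{w_L}{2L+1}
   -\sum_{m=-s_a}^{s_a}p_m\log_2p_m ,
\end{equation}
where
\begin{equation}
   \label{eq:p}
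   p_m=d_b\sum_L\frac{w_L}{2L+1}\,
   \langle s_a,m;s_b,s_b|L,m+s_b\rangle^2 .
\end{equation}
The brackets are Clebsch--Gordan coefficients, so $p_m$ is the probability of
$S_a^z=m$ given that $S_b^z=s_b$.

The second result involves only the normalized spin-spin correlator
\begin{equation}
   \label{eq:G}
   G=\langle\vec S_a\cdot\vec S_b\rangle/\sqrt{\kappa_a\kappa_b} ,
\end{equation}
which equals $\langle\sigma_a^z\sigma_b^z\rangle$ for two spins 1/2.
{\em For every isotropic pair state, and thus also in frustrated clusters,}
\begin{equation}
   \label{eq:low}
   Q\ge\frac{G^2}{2(s_b+1)\ln2} .
\end{equation}
{\em In unfrustrated clusters one has in addition}
\begin{equation}
   \label{eq:up}
   Q\le\log_2[1+(d^2-1)G^2],\qquad d=\min(d_a,d_b) .
\end{equation}
The next three subsections prove these statements.

\subsection{Structure of the pair density matrix}
\label{sec:struct}

We use the loop expansion of T\'oth \cite{Toth93} and of Aizenman and
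Nachtergaele \cite{AN94} (see also \cite{Uel13}), and derive the part that we
need.

Represent spin $s_i$ as the symmetric subspace of $n_i$ qubits, with projector
$\Pi_i$, and give each of these qubits the sign $\epsilon_i$.
We may take $\epsilon_a=+1$.
The operator $2\vec S_i\cdot\vec S_j$ is the sum of
$\frac12\vec\sigma_\alpha\cdot\vec\sigma_\beta$ over the qubits $\alpha$ of $i$
and $\beta$ of $j$.
Rotate every negative qubit by $i\sigma^y$.
Then $\frac12\vec\sigma_\alpha\cdot\vec\sigma_\beta$ becomes
$F_{\alpha\beta}-\frac12$ for equal signs and $\frac12-E_{\alpha\beta}$ for
opposite signs, where
\begin{equation}
   F=\sum_{x,y=0,1}|xy\rangle\langle yx|,\qquad
   E=\sum_{x,y=0,1}|xx\rangle\langle yy| .
\end{equation}
By (\ref{eq:unfr}), the rotated $-{\cal H}$ is, up to an additive constant, a
combination of $F$'s and $E$'s with nonnegative coefficients.
Each $\Pi_i$ commutes with ${\cal H}$, is unchanged by the rotation, and is an
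average of products of $F$'s.
Expanding the exponential, we see that the rotated Gibbs operator
$e^{-{\cal H}/k_BT}\prod_i\Pi_i$ is a nonnegative combination of products of
$F$'s and $E$'s.

Call a matrix index {\em outgoing\/} if it is the row index of a positive qubit
or the column index of a negative one, and {\em incoming\/} otherwise.
A {\em wiring\/} is an operator whose matrix element is a product of Kronecker
symbols that match the incoming indices one-to-one with the outgoing ones.
The identity, $F$ on equal signs and $E$ on opposite signs are wirings.
A matrix product or a partial trace always contracts an incoming index with an
outgoing one.
It therefore yields a wiring again, multiplied by 2 for each closed loop.
Consequently, the rotated $\rho$ is a nonnegative combination of operators
$\Pi_a\Pi_bD\,\Pi_a\Pi_b$, where $D$ is a wiring on the qubits of $a$ and $b$.

If $\epsilon_b=+1$, each $D$ matches rows with columns, so it is a permutation
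of qubits.
In this case put $\tilde\rho=\rho$.
If $\epsilon_b=-1$, each $D$ becomes a permutation after transposition on site
$b$, which leaves $\Pi_b$ unchanged.
In this case let $\tilde\rho$ be the rotated and partially transposed $\rho$.
These two operations together are the time reversal $\vec S_b\to-\vec S_b$.

Let $F_k$ exchange the first $k$ qubits of $a$ with the first $k$ qubits of $b$.
A permutation that moves exactly $k$ qubits from $b$ to $a$ equals $F_k$
multiplied on both sides by permutations within the sites.
The projectors absorb the latter, and we obtain
\begin{equation}
   \label{eq:cone}
   \tilde\rho=\sum_{k=0}^{d-1}q_kW_k,\qquad
   W_k=\Pi_a\Pi_bF_k\Pi_a\Pi_b,\qquad q_k\ge0 .
\end{equation}
A finitely generated cone is closed.
Thus (\ref{eq:cone}), and with it (\ref{eq:Q}) and (\ref{eq:up}), will also hold
for limits of Gibbs states, such as $T\to0$ or an infinite lattice.

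Suppose that $0<T<\infty$ and that $a$ and $b$ are joined by a path of nonzero
bonds.
Choose one qubit on each site of a shortest such path.
The product of the $F$'s and $E$'s along the path occurs in the expansion with
positive weight.
Tracing out the intermediate qubits leaves a single $F$ or $E$ between $a$ and
$b$.
In this situation, therefore, $q_1>0$.

\subsection{Optimal measurement}
\label{sec:opt}

By concavity of the entropy, splitting the elements of a POVM into rank-one
parts cannot increase the sum in (\ref{eq:IC}).
An element $\mu d_b|\psi\rangle\langle\psi|$, with $\psi$ a unit vector, occurs
with probability $\mu$ and leaves site $a$ in the state
\begin{equation}
   \sigma(\psi)=d_b\,\langle\psi|\rho|\psi\rangle_b .
\end{equation}
The sum in (\ref{eq:IC}) is thus at least $\min_\psi S(\sigma(\psi))$.
This value is attained, by the usual argument for covariant channels
\cite{Hol02}.
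Indeed, all rotations of a minimizing $\psi$ give the same entropy, and by
Schur's lemma their projectors average to $1/d_b$.
By Carath\'eodory's theorem, finitely many of them, suitably weighted, already
form a POVM.
So for every isotropic state
\begin{equation}
   \label{eq:Qpsi}
   Q=\min_\psi Q_\psi,\qquad Q_\psi=\log_2d_b-S(\rho)+S(\sigma(\psi)) .
\end{equation}

Now let the cluster be unfrustrated.
We have $\langle\psi|\rho|\psi\rangle_b=\langle\psi'|\tilde\rho|\psi'\rangle_b$,
where $\psi'=\psi$ for $\epsilon_b=+1$ and $\psi'$ is the time-reversed $\psi$
for $\epsilon_b=-1$.
The vector $\psi$ is coherent, that is, a rotation of $|s_b,s_b\rangle$, exactly
when $\psi'$ is.
Let $\gamma_k$ be the reduced state of $k$ qubits in $\psi'$.
Since $\langle\psi'|F_k|\psi'\rangle_b=\gamma_k\otimes1$,
Eq.~(\ref{eq:cone}) gives
\begin{equation}
   \label{eq:sig}
   \sigma(\psi)=d_b\sum_kq_kA_k(\gamma_k),\qquad
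   A_k(\gamma)=\Pi_a(\gamma\otimes1)\Pi_a .
\end{equation}

Denote by $\Lambda_r(X)$ the sum of the $r$ largest eigenvalues of $X$, and by
$\gamma_k^\uparrow$ the pure state of $k$ qubits that all point up.
The theorem of Lieb and Solovej (Ref.~\cite{LS14}, and Theorem~4.2 of
Ref.~\cite{LS16}) states that for every density matrix $\gamma$ on the symmetric
subspace of $k\le n_a$ qubits,
\begin{equation}
   \label{eq:LS}
   \Lambda_r(A_k(\gamma))\le\Lambda_r(A_k(\gamma_k^\uparrow)),
   \qquad r=1,\ldots,d_a .
\end{equation}
The operator $A_k(\gamma_k^\uparrow)$ is diagonal in the basis $|s_a,m\rangle$,
with eigenvalues $\binom{s_a+m}{k}/\binom{2s_a}{k}$.
These are nondecreasing in $m$ for every $k$.
The common ordering lets us add the inequalities (\ref{eq:LS}), as was done in
Ref.~\cite{LS16} for the measure-and-prepare channel.
Since $\Lambda_r$ is subadditive,
\begin{equation}
   \label{eq:maj}
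   \Lambda_r(\sigma(\psi))
   \le d_b\sum_kq_k\Lambda_r(A_k(\gamma_k))
   \le d_b\sum_kq_k\Lambda_r(A_k(\gamma_k^\uparrow))
   =\Lambda_r\Big(d_b\sum_kq_kA_k(\gamma_k^\uparrow)\Big) .
\end{equation}
The last operator is the conditional state for $\psi'=|s_b,s_b\rangle$.
It majorizes every other conditional state and therefore has the least entropy.
All coherent vectors give the same spectrum, so we may evaluate
(\ref{eq:Qpsi}) at $\psi=|s_b,s_b\rangle$.
Then $\sigma(\psi)$ commutes with $S_a^z$ and has the eigenvalues (\ref{eq:p}).
This proves Eq.~(\ref{eq:Q}).

If $q_1>0$, there are no other minimizers.
Equal entropies under majorization imply equal spectra.
Equality in (\ref{eq:maj}) for $r=1$ then requires
$\Lambda_1(A_1(\gamma_1))=1$.
As $\Lambda_1(A_1(\gamma_1))\le\Lambda_1(\gamma_1)$, the state $\gamma_1$ is
pure, and the symmetric vector $\psi'$ is coherent.

Two coherent vectors are orthogonal only if they point in opposite directions.
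For $s_b\ge1$, therefore, no orthonormal basis consists of them.
The set of bases is compact, so for connected sites at $0<T<\infty$ the discord
defined with projective measurements alone \cite{OZ02} is {\em strictly
larger\/} than (\ref{eq:Q}).
For $s_b=1/2$ the two definitions agree.

Condition (\ref{eq:unfr}) cannot simply be dropped.
Take a triangle of spins $1,1,3/2$ with equal antiferromagnetic couplings.
Its ground level consists of two doublets, in which the two spins 1 have $L=1$
and $L=2$.
So $w_1=w_2=1/2$ at $T\to0$.
A coherent vector then gives the conditional spectrum $(2/5,3/10,3/10)$, with
entropy 1.57~bit.
The vector $|1,0\rangle$ gives $(2/5,2/5,1/5)$, with the smaller entropy
1.52~bit.

\subsection{Bounds through the spin-spin correlator}
\label{sec:bounds}

We first prove (\ref{eq:low}), using isotropy only.
Fix $\psi$ and let $V$ be the isometry
$|\phi\rangle\mapsto|\phi\rangle\otimes|\psi\rangle$ from site $a$ to the pair.
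Put $\varrho=d_b\rho$, so that $\sigma\equiv\sigma(\psi)=V^\dagger\varrho V$.
For any rotationally invariant operator $O$, the partial trace $\Tr_aO$ is a
multiple of the identity, and hence
\begin{equation}
   \label{eq:inv}
   \Tr(V^\dagger OV)=\Tr O/d_b .
\end{equation}
Taking $O=\varrho\ln\varrho$, we get
$Q_\psi\ln2=\Tr(V^\dagger\varrho\ln\varrho\,V)-\Tr\sigma\ln\sigma$.

Let $t_i$ and $\lambda_j$ be the eigenvalues of $\varrho$ and $\sigma$, and
$V_{ij}$ the matrix elements of $V$ between their eigenvectors.
Then $\sum_i|V_{ij}|^2=1$ and $\sum_i|V_{ij}|^2t_i=\lambda_j$, so that
\begin{equation}
   \label{eq:KL}
   Q_\psi\ln2=\sum_{i,j}|V_{ij}|^2
   \Big(t_i\ln\frac{t_i}{\lambda_j}-t_i+\lambda_j\Big)
   \ge\frac32\sum_{i,j}|V_{ij}|^2\,\frac{(t_i-\lambda_j)^2}{t_i+2\lambda_j} .
\end{equation}
Terms with $\lambda_j=0$ have $t_iV_{ij}=0$ and are omitted.
The last step is the scalar estimate familiar from the proof of Pinsker's
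inequality.
It holds because $h(y)=(2y+4)(y\ln y-y+1)-3(y-1)^2$ satisfies $h(1)=h'(1)=0$ and
$h''(y)=4(\ln y+1/y-1)\ge0$.

Introduce
\begin{equation}
   \Gamma=\langle\vec S_a\cdot\vec S_b\rangle,\qquad
   \vec v=\langle\psi|\vec S_b|\psi\rangle,\qquad
   \Delta=\kappa_b-|\vec v|^2,\qquad
   B=\vec S_a\cdot(\vec S_b-\vec v)\,V .
\end{equation}
Note that $B^\dagger V=0$, and that $\Delta\ge s_b$ because $|\vec v|\le s_b$.
By the Wigner--Eckart theorem,
$\Tr_a(\varrho\vec S_a)=(\Gamma/\kappa_b)\vec S_b$, whence
$\Tr(\sigma\vec S_a)=\Gamma\vec v/\kappa_b$.
Using (\ref{eq:inv}) with $O=(\vec S_a\cdot\vec S_b)\varrho$, we find
\begin{equation}
   \sum_{i,j}B_{ij}^*V_{ij}(t_i-\lambda_j)
   =\Tr[B^\dagger(\varrho V-V\sigma)]
   =\Gamma-\vec v\cdot\Tr(\sigma\vec S_a)=\Gamma\Delta/\kappa_b .
\end{equation}
The Cauchy--Schwarz inequality and (\ref{eq:KL}) now give
\begin{equation}
   \label{eq:CS}
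   (\Gamma\Delta/\kappa_b)^2\le\tfrac23\,(Q_\psi\ln2)\,
   [\Tr(\varrho BB^\dagger)+2\Tr(\sigma B^\dagger B)] .
\end{equation}

To estimate the traces, put $\phi_\nu=(S_b^\nu-v_\nu)\psi$ for $\nu=x,y,z$, so
that $\sum_\nu\|\phi_\nu\|^2=\Delta$.
With an orthonormal basis $|\nu\rangle$ of $\mathbb C^3$, factor $B=YX$, where
$X=\sum_\nu S_a^\nu\otimes|\nu\rangle$ and
$Y=1\otimes\sum_\nu|\phi_\nu\rangle\langle\nu|$.
Since $X^\dagger X=\kappa_a$,
\begin{equation}
   BB^\dagger\le\kappa_aYY^\dagger
   =\kappa_a\,1\otimes\sum_\nu|\phi_\nu\rangle\langle\phi_\nu| .
\end{equation}
As $\Tr_a\varrho=1$, this gives $\Tr(\varrho BB^\dagger)\le\kappa_a\Delta$.
It also gives $\Tr(\sigma B^\dagger B)\le\|B\|^2\le\kappa_a\Delta$.
Substitution into (\ref{eq:CS}) yields
\begin{equation}
   Q_\psi\ln2\ge\frac{G^2\Delta}{2\kappa_b}\ge\frac{G^2}{2(s_b+1)}
\end{equation}
for every $\psi$, which proves (\ref{eq:low}).

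We turn to (\ref{eq:up}).
Let $T^{(n)}_{l\mu}$, $0\le l\le n$, be the standard spherical tensor operators
of spin $n/2$, normalized by $\Tr T^\dagger T=n+1$.
In the all-up state, $T^{(n)}_{l0}$ has the mean value
$\sqrt{(2l+1)\beta_l(n)}$, where
\begin{equation}
   \label{eq:beta}
   \beta_l(n)=\big\langle\tfrac n2,\tfrac n2;l,0\big|\tfrac n2,\tfrac n2\big\rangle^2
   =\prod_{j=1}^l\frac{n+1-j}{n+1+j} .
\end{equation}
The linear map $A_k$ of Eq.~(\ref{eq:sig}) commutes with rotations and preserves
mean values in the all-up state.
It therefore sends $T^{(k)}_{l\mu}$ to
$\sqrt{\beta_l(k)/\beta_l(n_a)}\;T^{(n_a)}_{l\mu}$, and likewise for the
corresponding map on site $b$.
The operator $W_k$ is the image under these two maps of the exchange operator
$(k+1)^{-1}\sum_{l,\mu}T^{(k)}_{l\mu}\otimes T^{(k)\dagger}_{l\mu}$ of two spins
$k/2$.
Thus
\begin{equation}
   \tilde\rho=\frac1{d_ad_b}\sum_{l=0}^{d-1}r_l\sum_{\mu=-l}^l
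   T^{(n_a)}_{l\mu}\otimes T^{(n_b)\dagger}_{l\mu},\qquad
   r_l=\sum_{k=l}^{d-1}\frac{d_ad_b\,q_k}{k+1}\,
   \frac{\beta_l(k)}{\sqrt{\beta_l(n_a)\beta_l(n_b)}} .
\end{equation}
Each factor in (\ref{eq:beta}) increases with $n$, and $k\le n_a,n_b$.
Hence $1=r_0\ge r_1\ge r_2\ge\ldots\ge0$.
The rank-one tensors are the spherical components of $\sqrt{3/\kappa}\,\vec S$,
so $r_1=|G|$.
Passing from $\rho$ to $\tilde\rho$ preserves the trace of the square, and we
obtain
\begin{equation}
   d_ad_b\Tr\rho^2=\sum_l(2l+1)r_l^2\le1+(d^2-1)G^2 .
\end{equation}
Together with $Q\le I$ and $S(\rho)\ge-\log_2\Tr\rho^2$, this proves
(\ref{eq:up}).

\subsection{Dimers}
\label{sec:dimers}

For a dimer with coupling $J$, put $K=2J/k_BT$.
The populations in (\ref{eq:Q}) and (\ref{eq:p}) are
\begin{equation}
   \label{eq:w}
   w_L=\frac{2L+1}{Z}\,e^{KL(L+1)/2} ,
\end{equation}
with $Z$ fixed by $\sum_Lw_L=1$.
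The derivative $d\Gamma/dK$ is the variance of $\vec S_a\cdot\vec S_b$, which is
positive.
So $G$ determines $K$, and Eqs.~(\ref{eq:Q}), (\ref{eq:p}) and (\ref{eq:w})
define a single curve $Q(G)$ for each pair of spin values.
For two spins 1/2, $w_0=(1-3G)/4$ and $p_{\pm1/2}=(1\pm G)/2$, and we recover
the formula of Refs.~\cite{Luo08,Yur11}.

For two spins 1, let $x=e^K$ and $Z=1+3x+5x^3$.
Then
\begin{gather}
   Q=\log_2\frac3Z+\frac{3x+15x^3}{Z}\log_2x-\sum_mp_m\log_2p_m ,\\
   p_1=\frac{3x^3}{Z},\qquad p_0=\frac{3x+3x^3}{2Z},\qquad
   p_{-1}=\frac{2+3x+x^3}{2Z} .
\end{gather}
Given $G$ between $-1$ and $1/2$, the parameter $x$ is the positive root of
\begin{equation}
   5(1-2G)x^3-3(1+2G)x-2(1+G)=0 .
\end{equation}

At high temperatures,
$\rho=(1+K\vec S_a\cdot\vec S_b)/(d_ad_b)+O(K^2)$ and
$p_m=(1+Ks_bm)/d_a+O(K^2)$.
To leading order in $K$ this gives $G\simeq K\sqrt{\kappa_a\kappa_b}/3$ and
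\begin{equation}
   \label{eq:highT}
   I\simeq\frac{3G^2}{2\ln2},\qquad C\simeq\frac{s_b}{s_b+1}\,I,\qquad
   Q\simeq\frac{3G^2}{2(s_b+1)\ln2} .
\end{equation}
The coefficient in (\ref{eq:low}) is therefore within a factor of 3 of the best
possible one, for all $s_a$ and $s_b$.
We also see that $Q/C\to1/s_b$.
The inequality $Q>C$ found for spin-1/2 dimers \cite{Yur11} is thus reversed at
high temperatures when $s_b>1$.
By the same expansion, a measurement of $S_b^z$ extracts only $I/3$.
It would overestimate the discord by the factor $2(s_b+1)/3$, which is $7/3$ for
spin 5/2.

In an antiferromagnetic dimer at $T\to0$, only $L=|s_a-s_b|$ is populated.
If $s_b\ge s_a$, then $p_{-s_a}=1$ and
\begin{equation}
   Q_0=\log_2\frac{2s_b+1}{2(s_b-s_a)+1} .
\end{equation}

In a ferromagnetic dimer at $T\to0$, only $L=s_a+s_b$ is populated.
This state is a mixture of parallel coherent states and has no entanglement.
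For equal spins $s$,
\begin{equation}
   Q_0=\log_2\frac{2s+1}{4s+1}-\sum_mp_m\log_2p_m,\qquad
   p_m=\binom{3s+m}{2s}\Big/\binom{4s+1}{2s+1} .
\end{equation}
This equals the known 1/3 for $s=1/2$, and $(4+\log_23)/10\simeq0.558$ for
$s=1$.
As $s\to\infty$ we have $p_{s-j}\to2^{-j-1}$, with $p_{s-j}\le2^{-j}$.
By dominated convergence, $Q_0$ tends to exactly one bit.

\section{Discord from measurable quantities}
\label{sec:Exp}

For an isolated dimer, one measured value of $G$ fixes the discord through the
curve $Q(G)$ of Sec.~\ref{sec:dimers}.
In a larger unfrustrated cluster, the populations in (\ref{eq:Q}) are fixed by
the moments $\langle(\vec S_a\cdot\vec S_b)^k\rangle$ with $k\le d-1$, because
each $P_L$ is a polynomial of degree $d-1$ in $\vec S_a\cdot\vec S_b$.
So $G$ is again sufficient when either spin is 1/2.
Otherwise it confines $Q$ between (\ref{eq:low}) and (\ref{eq:up}).
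We now follow the three routes of Ref.~\cite{Yur11} to $G$.

\subsection{Neutron scattering}

After correction for form and polarization factors, the energy-integrated
magnetic scattering gives
\begin{equation}
   {\cal S}(\vec q)=\sum_{i,j}e^{i\vec q\cdot(\vec r_i-\vec r_j)}
   \langle\vec S_i\cdot\vec S_j\rangle .
\end{equation}
For a dimer with bond vector $\vec r$, this equals
$\kappa_a+\kappa_b+2\sqrt{\kappa_a\kappa_b}\,G\cos(\vec q\cdot\vec r)$.
The depth of the modulation thus determines $Q$.

On a Bravais lattice, Fourier inversion gives $G$ at each separation.
In an unfrustrated magnet, (\ref{eq:low}) and (\ref{eq:up}) keep $Q/G^2$ between
two positive constants that depend on the spins alone.
If $G$ decays exponentially with correlation length $\xi$, the discord therefore
decays with length exactly $\xi/2$.
It remains finite at large distances if and only if $G$ does.
Relations of this kind were obtained for spin-1/2 models and argued
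heuristically in general \cite{KS13,Huang13}.
For the isotropic states considered here they now hold for every spin.

\subsection{Internal energy and specific heat}

The Hamiltonian (\ref{eq:H}) is traceless, so the molar energy $u$ vanishes at
$T=\infty$.
In terms of the magnetic specific heat $c_{\rm mag}$ and the Avogadro number
$N_A$, a dimer has
\begin{equation}
   G(T)=-\frac{u(T)}{2N_AJ\sqrt{\kappa_a\kappa_b}},\qquad
   u(T)=-\int_T^\infty c_{\rm mag}(T')\,dT' .
\end{equation}

Next take any cluster of equal spins $s$ with $N_b$ bonds, all of strength $J$.
The bond average of $G$ is $-u/[2N_AN_bJs(s+1)]$.
By (\ref{eq:low}) and convexity of the square, the mean discord per bond obeys
\begin{equation}
   \overline Q_{\rm bond}\ge\frac{1}{8s^2(s+1)^3\ln2}
   \left(\frac{u}{N_AN_bJ}\right)^2 .
\end{equation}
This applies to triangles, tetrahedra, odd rings and frustrated lattices, and
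requires no knowledge of their spectra.

\subsection{Magnetic susceptibility}

Let all ions have the same isotropic $g$ factor.
The magnetic moment then commutes with ${\cal H}$, and the molar zero-field
susceptibility is
\begin{equation}
   \chi=\frac{N_Ag^2\mu_B^2}{3k_BT}\sum_{i,j}
   \langle\vec S_i\cdot\vec S_j\rangle .
\end{equation}
The terms with $i=j$ make up the Curie susceptibility $\chi_C$ of the uncoupled
ions.
For a dimer,
\begin{equation}
   G(T)=\frac{\kappa_a+\kappa_b}{2\sqrt{\kappa_a\kappa_b}}
   \left(\frac{\chi(T)}{\chi_C(T)}-1\right) .
\end{equation}
The discord thus follows from the susceptibility at the same temperature,
without a fit of $J$.

For any cluster of $N$ equal spins $s$, the average of $G$ over all pairs is
$(\chi/\chi_C-1)/(N-1)$.
The mean pair discord then satisfies
\begin{equation}
   \overline Q_{\rm pair}\ge\frac{(\chi/\chi_C-1)^2}{2(s+1)(N-1)^2\ln2} .
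\end{equation}
Within the model (\ref{eq:H}), any deviation from the Curie law certifies a
definite amount of discord, whatever the couplings are.

\section{Conclusions}
\label{sec:Concl}

We have solved the optimization in the pair discord of unfrustrated Heisenberg
clusters with arbitrary spins.
The coherent-state measurement is optimal at every temperature, and it leads to
the closed formula (\ref{eq:Q}).
The indirect determination of discord from scattering, thermal and magnetic data
thereby extends from spin-1/2 dimers to all Heisenberg dimers.

For larger unfrustrated systems, the squared spin-spin correlator determines the
discord up to a spin-dependent factor.
The lower bound remains valid under frustration.

The results assume isotropic exchange and zero field, and the exact formula
refers to the discord defined with general measurements.
For $s_b\ge1$ we have bounded the projective variant strictly from below, but
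have not determined its value.
The exact discord of general frustrated clusters also remains open.

\begin{thebibliography}{99}

\bibitem{HV01}
L.~Henderson and V.~Vedral, J. Phys. A {\bf 34}, 6899 (2001).

\bibitem{OZ02}
H.~Ollivier and W.~H.~Zurek, Phys. Rev. Lett. {\bf 88}, 017901 (2001).

\bibitem{Huang14}
Y.~Huang, New J. Phys. {\bf 16}, 033027 (2014).

\bibitem{Luo08}
S.~Luo, Phys. Rev. A {\bf 77}, 042303 (2008).

\bibitem{Yur11}
M.~A.~Yurischev, {\em Quantum discord in spin-cluster materials},
arXiv:1104.1276.

\bibitem{PB11}
A.~K.~Pal and I.~Bose, arXiv:1012.0650.

\bibitem{KS13}
A.~Kundu and V.~Subrahmanyam, arXiv:1307.1325.

\bibitem{Liu14}
B.-Q.~Liu {\em et al.}, arXiv:1407.0633.

\bibitem{LSDT24}
P.~Laurell, A.~Scheie, E.~Dagotto, and D.~A.~Tennant, arXiv:2405.10899.

\bibitem{SP09}
D.~O.~Soares-Pinto {\em et al.}, Europhys. Lett. {\bf 87}, 40008 (2009).

\bibitem{CG13}
B.~\c{C}akmak and Z.~Gedik, arXiv:1305.6879.

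\bibitem{Chit12}
E.~Chitambar, Phys. Rev. A {\bf 86}, 032110 (2012).

\bibitem{RMC12}
R.~Rossignoli, J.~M.~Matera, and N.~Canosa, arXiv:1206.2971.

\bibitem{Malv16}
A.~L.~Malvezzi {\em et al.}, arXiv:1602.03731.

\bibitem{Pir14}
S.~Pirandola, G.~Spedalieri, S.~L.~Braunstein, N.~J.~Cerf, and S.~Lloyd,
Phys. Rev. Lett. {\bf 113}, 140405 (2014).

\bibitem{Chang21}
E.~Chang, J.~Kim, H.~Kwak, H.~H.~Lee, and S.-G.~Youn, arXiv:2105.00709.

\bibitem{LS14}
E.~H.~Lieb and J.~P.~Solovej, Acta Math. {\bf 212}, 379 (2014);
arXiv:1208.3632.

\bibitem{LS16}
E.~H.~Lieb and J.~P.~Solovej, Commun. Math. Phys. {\bf 348}, 567 (2016);
arXiv:1506.07633.

\bibitem{ARS24}
T.~Aschieri, B.~Ruba, and J.~P.~Solovej, {\em SU(2)-equivariant quantum
channels: semiclassical analysis}, Commun. Math. Phys. (2024).

\bibitem{Reu26}
R.~Reuvers, arXiv:2609.33498.

\bibitem{Toth93}
B.~T\'oth, Lett. Math. Phys. {\bf 28}, 75 (1993).

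\bibitem{AN94}
M.~Aizenman and B.~Nachtergaele, Commun. Math. Phys. {\bf 164}, 17 (1994).

\bibitem{Uel13}
D.~Ueltschi, J. Math. Phys. {\bf 54}, 083301 (2013).

\bibitem{Hol02}
A.~S.~Holevo, arXiv:quant-ph/0212025.

\bibitem{Huang13}
Y.~Huang, arXiv:1307.6034.

\end{thebibliography}

\end{document}
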